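\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\CH}{\ax{CH}}
\newcommand{\FA}{\ax{FA}}
\newcommand{\SRP}{\ax{SRP}}
\newcommand{\DSRP}{\ax{DSRP}}
\newcommand{\SCFA}{\ax{SCFA}}
\newcommand{\BSCFA}{\ax{BSCFA}}
\newcommand{\SC}{\ax{SC}}
\newcommand{\iSC}{\ensuremath{\infty\text{-}\mathsf{SC}}}
\newcommand{\SSP}{\ax{SSP}}
\newcommand{\MM}{\ax{MM}}
\newcommand{\PFA}{\ax{PFA}}
\newcommand{\ZFCm}{\ensuremath{\mathsf{ZFC}^-}}
\newcommand{\eDSR}{\ensuremath{\mathsf{eDSR}(\omega_1,S^{\omega_2}_\omega)}}
\newcommand{\wDRP}{\ensuremath{\mathsf{wDRP}_{\mathsf{IA}}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bN}{\bar N}
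\newcommand{\bG}{\bar G}
\newcommand{\PD}{\P^{\mathsf{DSRP}}_{\cS,\vec T}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\st}{\;|\;}
\newcommand{\seq}[2]{\langle #1\st #2\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Diagonal strong reflection and bounded forcing axioms]{The diagonal strong reflection principle and the bounded subcomplete forcing axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a supercompact cardinal, a model of \CH\ is constructed in which the entire $\infty$-subcomplete fragment of the diagonal strong reflection principle holds, while the bounded subcomplete forcing axiom fails, already for antichains of size $\omega_1$. A variant of the construction separates the subcomplete fragments of the strong reflection principle and of its diagonal version at $\omega_2$, again under \CH. We also show that $\SRP+\PFA^{++}$ does not imply exact diagonal reflection at $\omega_2$. These results answer both of the questions posed by Cox and Fuchs.
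\end{abstract}
\keywords{Subcomplete forcing, bounded forcing axioms, strong reflection principle, diagonal reflection}
\subjclass[2020]{03E57, 03E50, 03E35}
\maketitle

\section{Introduction}

Cox and Fuchs \cite{CF} introduced the diagonal strong reflection principle \DSRP, with a fragment $\Gamma$-\DSRP\ for each forcing class $\Gamma$. For the class \SSP\ of stationary set preserving forcing notions and the class \iSC\ of $\infty$-subcomplete ones, they proved
\[\FA(\Gamma)\implies\Gamma\text{-}\DSRP\implies\Gamma\text{-}\SRP,\]
where $\Gamma$-\SRP\ is Fuchs's fragment \cite{F} of Todor\v{c}evi\'c's strong reflection principle. For $\Gamma=\SSP$, neither arrow reverses, by \cite[Thm.~7.1]{CF} and Larson \cite{L}. For the class \SC\ of subcomplete forcing notions, the natural setting is \CH, and there only a local separation of \DSRP\ from the forcing axiom \SCFA\ was obtained. By \cite[Thm.~7.4]{CF}, the bounded axiom $\BSCFA({\le}\omega_2)$ can fail while \CH\ holds together with \SC-$\DSRP(\omega_2,\omega_2)$, the restriction of \SC-\DSRP\ to families of at most $\omega_2$ subsets of $[H_{\omega_2}]^\omega$.

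Two questions were left open. Question 8.2 of \cite{CF} asks whether the bound on the size of the families can be removed, whether $\SC\text{-}\DSRP+\CH$ can be separated from \SCFA, and whether the same can be done for \iSC. Question 8.1 asks whether \SRP\ and the weak diagonal reflection principle \wDRP\ of Cox \cite{C} jointly imply the exact diagonal reflection principle \eDSR, or even \DSRP. We show that, relative to a supercompact cardinal, each of the following is consistent:
\begin{enumerate}[label=(\arabic*)]
\item $\CH+\iSC\text{-}\DSRP+\neg\BSCFA({\le}\omega_1)$ (Theorem \ref{thm:main}),
\item $\CH+\iSC\text{-}\SRP+\neg\,\SC\text{-}\DSRP(\omega_2,\omega_2)$ (Theorem \ref{thm:srp}),
\item $\SRP+\PFA^{++}+\neg\eDSR$ (Theorem \ref{thm:exact}).
\end{enumerate}
Our main result is (1). It settles all parts of Question 8.2 in one model, and it lowers the bound in the failing axiom from $\omega_2$ to $\omega_1$, which the question did not ask for. Result (3) answers Question 8.1 negatively.

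The closest subsequent work is that of Fuchs and Sakai \cite{FSa}. They separate strengthenings of \SRP\ from diagonal reflection of sets of ordinals. Since such reflection follows from \DSRP, it cannot be used for (1). They also prove that $\iSC\text{-}\SRP+\CH$ implies \eDSR, so that principle cannot be used for (2) either. Sakai and Switzer \cite{SS} separate the forcing axioms for forcing that is $\infty$-subcomplete above various cardinals; their axiom for $\omega_2$ holds in our models of (1) and (2).

The idea behind (1) is as follows. Subcompleteness allows one to replace an embedding of a countable model by another one, chosen in response to a generic filter over the model. For the forcing notions behind \DSRP, the height of the new embedding below $\omega_2$ depends on just one condition in the filter. We exhibit a subcomplete forcing for which this height has to encode the whole filter, by way of a coloring of $\omega_2$. To turn this into a failure of $\Sigma_1$-absoluteness, we code the coloring into a $\diamondsuit$-sequence, using canonical functions. The coding destroys stationary subsets of $\omega_1$, so we need an iteration lemma that concerns only those models that the $\diamondsuit$-sequence guesses. Restricting subcompleteness to guessed models is an idea of Sakai \cite{S}, going back to Jensen's proof that subcomplete forcing preserves $\diamondsuit$.

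Section \ref{sec:background} collects background. Section \ref{sec:steady} isolates the property of the \DSRP\ forcing just described, and Section \ref{sec:two} supplies the subcomplete forcing notions that witness the failures in (1) and (2). The iteration is built in Section \ref{sec:iteration}, and (1) and (2) are proved in Section \ref{sec:limitations}. Section \ref{sec:exact}, which is independent of Sections \ref{sec:steady}--\ref{sec:limitations}, proves (3). Section \ref{sec:questions} has two questions.

\section{Some background}\label{sec:background}

We write $f[x]$ for the pointwise image, and $S^\lambda_\omega$ for the set of ordinals below $\lambda$ of countable cofinality. Given an embedding $\sigma:\bN\prec N$, bars denote preimages under $\sigma$, and $\delta$ denotes $\omega_1^{\bN}$.

\begin{defn}[Jensen \cite{J}, Fuchs--Switzer \cite{FSw}]\label{def:sc}
A transitive $\bN\models\ZFCm$ is \emph{full} if there is a $\gamma>0$ such that $L_\gamma(\bN)\models\ZFCm$ and every function in $L_\gamma(\bN)$ from an element of $\bN$ into $\bN$ has its range in $\bN$. If $\Q\in H_\theta$, a \emph{$\theta$-setting} for $\Q$ is an embedding $\sigma:\bN\prec N=L^A_\tau\models\ZFCm$, where $\theta<\tau$, $H_\theta\sub N$, $\bN$ is countable, transitive and full, and $\Q,\theta\in\ran(\sigma)$.

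The forcing $\Q$ is \emph{$\infty$-subcomplete} if there is a $\theta$ such that for every $\theta$-setting $\sigma$, every $\bar a\in\bN$ and every $\bar\Q$-generic $\bar g$ over $\bN$, some condition in $\Q$ forces that there is a $\sigma':\bN\prec N$ with
\begin{equation}\label{eq:sc}
\sigma'(\langle\bar a,\bar\Q,\bar\theta\rangle)=\sigma(\langle\bar a,\bar\Q,\bar\theta\rangle)\quad\text{and}\quad\sigma'[\bar g]\sub\dot G.
\end{equation}
It is \emph{subcomplete} if one can also require $\sup\sigma'[\bar\lambda_i]=\sup\sigma[\bar\lambda_i]$ for $i\le n$, whenever $\bar\lambda_0=\mathrm{On}\cap\bN$ and $\bar\lambda_1,\dots,\bar\lambda_n$ are regular in $\bN$ and above the density of $\bar\Q$ there.
\end{defn}

Such forcing adds no reals and belongs to \SSP. We will use the following standard facts freely (see \cite{J,FSw}). If $\sigma[\bar g]\sub g$, where $g$ is generic, then $\sigma$ \emph{lifts} to $\bN[\bar g]\prec N[g]$. The model $\bN[\bar g]$ is full, and $N[g]$ contains $H_\theta^{V[g]}$ and has the form $L_\tau^{A'}$, with $A'$ coding $A$ and $g$. Conversely, any embedding of these structures that sends $\bar g$ to $g$ is a lift.

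\begin{defn}[\cite{F,CF}]
Let $\lambda\ge\omega_2$ be regular. For stationary $S\sub[H_\lambda]^\omega$, $\P_S$ consists of the continuous $\in$-chains through $S$ of countable successor length, ordered by end-extension. The principle $\Gamma$-\SRP\ says that there is such a chain of length $\omega_1$ whenever $\P_S\in\Gamma$.

Let $\cS$ be a nonempty family of stationary subsets of $[H_\lambda]^\omega$, and let $\vec T=\seq{T_j}{j<\omega_1}$ consist of pairwise disjoint stationary subsets of $\omega_1$. A condition in $\PD$ is a pair $p=\langle\seq{Q^p_i}{i\le\delta^p},\seq{S^p_j}{j<\gamma^p}\rangle$ of countable sequences. The first is a continuous $\in$-chain in $[H_\lambda]^\omega$, the second takes values in $\cS$, and if $i\le\delta^p$ and $i\in T_j$, then $j<\gamma^p$ and $Q^p_i\in S^p_j$. The order is coordinatewise extension.

The principle $\DSRP(\cS,\vec T)$ says that for large regular $\theta$, there are stationarily many $X\in[H_\theta]^{\omega_1}$ with $\omega_1\sub X$ for which there exist
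\begin{enumerate}[label=(\alph*)]
\item a continuous $\in$-chain $\seq{Q_i}{i<\omega_1}$ of countable sets with union $X\cap H_\lambda$, whose proper initial segments are in $X$, and
\item an enumeration $\seq{S_j}{j<\omega_1}$ of $\cS\cap X$ such that $Q_i\in S_j$ whenever $i\in T_j$.
\end{enumerate}
Finally, $\Gamma$-\DSRP\ asserts $\DSRP(\cS,\vec T)$ whenever $\PD\in\Gamma$, and \SC-$\DSRP(\omega_2,\omega_2)$ is the part of \SC-\DSRP\ in which $\lambda=\omega_2$ and $|\cS|\le\omega_2$.
\end{defn}

\begin{fact}[{\cite[Fact 2.9]{F}, \cite[3.4, 3.8, 4.5, 4.6]{CF}}]\label{fact:cf}
Let $\P$ be $\P_S$ or $\PD$. The sequences added by $\P$ have length $\omega_1^V$, and the union of the generic chain is $H_\lambda^V$. If $\P\in\SSP$, then $\P$ is countably distributive. The forcing axiom for the single poset $\PD$ implies $\DSRP(\cS,\vec T)$.
\end{fact}

The axiom $\BSCFA({\le}\nu)$ says that in the Boolean completion of a subcomplete forcing, any $\omega_1$ maximal antichains of size at most $\nu$ are met by a filter.

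\begin{fact}[Bagaria \cite{B}]\label{fact:bagaria}
Under $\BSCFA({\le}\omega_1)$, every $\Sigma_1$ statement with parameters in $H_{\omega_2}$ that is forced by a subcomplete forcing is true.
\end{fact}

We use revised countable support (RCS) iterations $\seq{\B_\xi}{\xi\le\kappa}$ of complete Boolean algebras. The retraction to $\B_\xi$ is $h_\xi(b)=\bigwedge\{a\in\B_\xi\st b\le a\}$; it commutes with suprema. A \emph{thread} along an increasing sequence $\seq{\mu_n}{n<\omega}$ is a sequence of nonzero $d_n\in\B_{\mu_n}$ with $h_{\mu_n}(d_{n+1})=d_n$.

\begin{fact}[{\cite[p.~142]{J}; see also \cite[\S2.2]{FSw}}]\label{fact:rcs}
In an RCS iteration:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $\mu=\sup_n\mu_n$, then the threads along $\vec\mu$ have nonzero meets, and these meets are dense in $\B_\mu$.
\item If $\B_\xi$ forces $\cf(\mu)>\omega$ for every $\xi<\mu$, then $\bigcup_{\xi<\mu}\B_\xi$ is dense in $\B_\mu$.
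\item If $G_\alpha$ is $\B_\alpha$-generic, then \textnormal{(1)} and \textnormal{(2)} hold in $V[G_\alpha]$ of the quotient iteration $\seq{\B_\xi/G_\alpha}{\alpha\le\xi\le\kappa}$.
\end{enumerate}
\end{fact}

The next lemma is essentially due to Jensen \cite{J} and Fuchs \cite[Lemma 3.5]{F}. We prove the form we need, with a rank argument in place of their use of Barwise theory.

\begin{lem}\label{lem:move}
Let $\lambda>2^\omega$ be regular, and let $\sigma:\bN\prec N=L_\tau^A\models\ZFCm$, where $H_{\lambda^+}\sub N$, $\bN$ is countable, transitive and full, and $\sigma(\bar\lambda)=\lambda$. Let $\bar a\in\bN$ and $\bar\lambda_0=\mathrm{On}\cap\bN$, and let $\bar\lambda_1,\dots,\bar\lambda_n>\bar\lambda$ be regular in $\bN$. Then there is a club $D\sub\lambda$ such that for each $\rho\in D\cap S^\lambda_\omega$, there is a $\sigma':\bN\prec N$ satisfying:
\begin{enumerate}[label=\textnormal{(\alph*)}]
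\item $\sigma'$ and $\sigma$ agree on $F=\{\bar a,\bar\lambda,\bar\lambda_1,\dots,\bar\lambda_n\}$,
\item $\sup\sigma'[\bar\lambda]=\rho$,
\item $\sup\sigma'[\bar\lambda_i]=\sup\sigma[\bar\lambda_i]$ for $i\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho_0=\sup\sigma[\bar\lambda]$. For $\rho\in[\rho_0,\lambda)$, let
\[Y_\rho=\{\sigma(f)(x)\st f\in\bN,\ \dom(f)=\bar\lambda^{<\omega},\ x\in\rho^{<\omega}\}.\]
Then $\ran(\sigma)\cup\rho\sub Y_\rho\prec N$, and $H_{\omega_1}\sub Y_\rho$ because $2^\omega<\rho_0$. The set $D$ of those $\rho$ with $Y_\rho\cap\lambda=\rho$ is club, and $\rho_0\in D$ since $\bar\lambda$ is regular in $\bN$. For $\rho\in D$, let $N_\rho$ be the transitive collapse of $Y_\rho$, and let $\sigma_\rho:\bN\prec N_\rho$ be the induced map. The functions $f$ above are bounded in each $\bar\lambda_i$. Hence $\sigma_\rho[\bar\lambda_i]$ is cofinal in $\sigma_\rho(\bar\lambda_i)$, which for $i=0$ is read as $\mathrm{On}\cap N_\rho$.

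Let $\bar M=L_\gamma(\bN)$ witness fullness. Form the ultrapower $M_\rho$ of $\bar M$ whose elements are classes $[f,x]$, with $f\in\bar M$, $\dom(f)=\bar\lambda^{<\omega}$ and $x\in\rho^{<\omega}$. By \L o\'s's theorem, $M_\rho\models\varphi([f_1,x_1],\dots,[f_m,x_m])$ iff
\[\langle x_1,\dots,x_m\rangle\in\sigma(\{\langle u_1,\dots,u_m\rangle\st\bar M\models\varphi(f_1(u_1),\dots,f_m(u_m))\});\]
the argument of $\sigma$ is in $\bN$ by fullness. Also by fullness, the image of $\bN$ in $M_\rho$ can be identified with $N_\rho$. So $M_\rho$ is a possibly ill-founded $\omega$-model of \ZFCm\ with $N_\rho$ in its well-founded part. The map $k:M_{\rho_0}\to M_\rho$ given by $[f,x]\mapsto[f,x]$ is elementary, fixes the elements of $H_{\omega_1}$, in particular $\bN$, and satisfies $k\circ\sigma_{\rho_0}=\sigma_\rho$.

A \emph{position} is a finite partial elementary map from $\bN$ to $N_\rho$ extending $\sigma_\rho\rest F$. A \emph{challenge} names an element of $\bN$ and, for each $\bar\nu\in\{\bar\lambda,\bar\lambda_0,\dots,\bar\lambda_n\}$, an ordinal below $\sigma_\rho(\bar\nu)$. An \emph{answer} to it at $s$ is a position $s'\supseteq s$ that is defined at the named element and, for each $\bar\nu$, maps some ordinal below $\bar\nu$ above the ordinal named for $\bar\nu$. The model $M_\rho$ computes these notions correctly. Inside $M_\rho$, define recursively that $s$ has rank at most $\beta$ if for some challenge, all answers at $s$ have rank less than $\beta$. Call $s$ \emph{safe} if it has no rank, or if its rank lies outside the well-founded part of $M_\rho$.

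For $\rho=\rho_0$, every challenge at a position contained in $\sigma_{\rho_0}$ has an answer contained in $\sigma_{\rho_0}$. So $\sigma_{\rho_0}\rest F$ is safe, or else we would obtain an infinite descending sequence below a well-founded rank. Applying $k$, we see that $\sigma_\rho\rest F$ is safe for every $\rho\in D$.

Moreover, every challenge at a safe $s$ has a safe answer. Otherwise, let $\beta$ be the strict supremum, in $M_\rho$, of the ranks of the answers. Every ordinal of $M_\rho$ below $\beta$ is at most one of these well-founded ranks. So $\beta$ is well-founded, and it bounds the rank of $s$, a contradiction.

If $\cf(\rho)=\omega$, there is an $\omega$-sequence of challenges that names all elements of $\bN$ and is cofinal in each $\sigma_\rho(\bar\nu)$. Answer them in turn by safe positions. The union of these positions, followed by the inverse of the collapse of $Y_\rho$, is the desired $\sigma'$.
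\end{proof}

\section{Steady forcing}\label{sec:steady}

The following definition describes what distinguishes the forcing notions behind \DSRP\ from arbitrary subcomplete ones.

\begin{defn}\label{def:steady}
A forcing $\Q$ is \emph{steady} if there is a $\theta>\omega_2$ such that for every $\theta$-setting $\sigma:\bN\prec N$, every $\bar a\in\bN$ and every $\bar\Q$-generic $\bar g$ over $\bN$, there are $\bar q\in\bar g$ and an ordinal $\rho$ with this property: for every $\bar\Q$-generic $\bar h\ni\bar q$ over $\bN$, some condition forces that there is a $\sigma':\bN\prec N$ that satisfies \eqref{eq:sc} for $\bar h$, and
\[\sup\sigma'[\omega_2^{\bN}]=\rho.\]
It is \emph{uniformly steady} if, given $\sigma$ and $\bar a$, one $\rho$ works for all generic $\bar h$. In either case, we say that $\theta$ \emph{verifies} the property.
\end{defn}

Steady forcing is $\infty$-subcomplete. Every forcing that is $\infty$-subcomplete above $\omega_2$ in the sense of \cite{SS} is uniformly steady, since there $\sigma'$ agrees with $\sigma$ below $\omega_2^{\bN}$.

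\begin{lem}\label{lem:steady}
If $\PD$ is $\infty$-subcomplete, then it is steady. If $\P_S$ is $\infty$-subcomplete, then it is uniformly steady.
\end{lem}

\begin{proof}
Let $\theta$ witness that $\P=\PD$ is $\infty$-subcomplete, and let $\sigma,\bar a,\bar g$ be given. Note that $H_\lambda$ is definable from $\P$; call its preimage $\bar H$. Take a generic $G$ and a $\sigma'\in V[G]$ as in \eqref{eq:sc}. By countable distributivity, $\sigma'\in V$. Pick $r\in G$ with $\delta^r,\gamma^r\ge\delta$. Then $r$ extends all members of $\sigma'[\bar g]$, so by continuity, $Q^r_\delta=\sigma'[\bar H]$.

If $\delta\in T_j$ for some $j<\delta$, choose $\bar q\in\bar g$ with $\gamma^{\bar q}>j$. Otherwise, let $\bar q\in\bar g$ be arbitrary. Now let $\bar h\ni\bar q$ be generic over $\bN$. The coordinatewise union of $\sigma'[\bar h]$ is a pair $\langle\vec Q,\vec S\rangle$ of sequences of length $\delta$, and $\bigcup_{i<\delta}Q_i=\sigma'[\bar H]=Q^r_\delta$. Append $Q^r_\delta$ to $\vec Q$, and append $\seq{S^r_j}{\delta\le j<\gamma^r}$ to $\vec S$.

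To see that the result is a condition, we only have to check the index $\delta$. If $\delta\in T_j$, then $j<\gamma^r$ and $Q^r_\delta\in S^r_j$. The $j$-th entry of the new second coordinate is $S^r_j$: by construction if $j\ge\delta$, and by the choice of $\bar q$ if $j<\delta$. So $\sigma'[\bar h]$ has a lower bound, and $\rho=\sup\sigma'[\omega_2^{\bN}]$ is as required.

For $\P_S$, the same argument yields a $\sigma'\in V$ with $\sigma'[\bar H]\in S$. Then $\sigma'[\bar h]$ has a lower bound for every generic $\bar h$.
\end{proof}

\section{Two subcomplete forcing notions}\label{sec:two}

For an injection $s$ from an ordinal into the ordinals, let ${<_s}=\{\langle i,j\rangle\st s(i)<s(j)\}$.

\begin{defn}
Let $c:\kappa\to H_{\omega_1}$ and $\alpha\le\kappa$. A bijection $e:\omega_1\to\alpha$ is \emph{guessed by $c$} if for club many $i<\omega_1$,
\[\sup e[i]<\alpha\quad\text{and}\quad c(\sup e[i])={<_{e\rest i}}.\]
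\end{defn}

\begin{lem}\label{lem:T}
Assume \CH. Suppose that $c:\omega_2\to H_{\omega_1}$ takes each value in $H_{\omega_1}$ on a stationary subset of $S^{\omega_2}_\omega$. Then some subcomplete forcing $\T_c$ of size $\omega_2$ adds a bijection $e:\omega_1\to\omega_2^V$ guessed by $c$.
\end{lem}

\begin{proof}
Conditions are pairs $\langle s,d\rangle$, where $s$ is an injection from a countable ordinal into $\omega_2$, $d$ is a closed set with maximum $\dom(s)$, and $c(\sup s[i])={<_{s\rest i}}$ for all nonzero $i\in d$. Both coordinates are ordered by end-extension.

Let $\langle s,d\rangle$ be a condition and $s_1\supseteq s$ any injection from a countable ordinal into $\omega_2$. If $s_2$ results from appending to $s_1$ an increasing $\omega$-sequence above $\ran(s_1)$, then $w={<_{s_2}}$ does not depend on that sequence. So we can choose the sequence to converge to a $\rho$ with $c(\rho)=w$, and then $\langle s_2,d\cup\{\dom(s_2)\}\rangle$ extends $\langle s,d\rangle$. Thus $\T_c$ adds a bijection $e:\omega_1^V\to\omega_2^V$ and a club on which it is guessed. Its size and its density are both $\omega_2$.

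For subcompleteness, let $\theta$ be large, and let $\sigma,\bar a,\bar g,\bar\lambda_0,\dots,\bar\lambda_n$ be as in Definition \ref{def:sc}. The filter $\bar g$ gives a bijection $\bar e:\delta\to\omega_2^{\bN}$ and a club $\bar C\sub\delta$. By Lemma \ref{lem:move}, there is a $\sigma'$ that agrees with $\sigma$ at $\bar a,\bar\T_c,\bar\theta$, has the right suprema at the $\bar\lambda_i$, and satisfies $c(\sup\sigma'[\omega_2^{\bN}])={<_{\bar e}}$. Since ${<_{\sigma'\circ\bar e}}={<_{\bar e}}$, the pair $\langle\sigma'\circ\bar e,\bar C\cup\{\delta\}\rangle$ is a condition. It is a lower bound of $\sigma'[\bar g]$.
\end{proof}

\begin{lem}\label{lem:lift}
Assume \CH. Let $\seq{A_\zeta}{\zeta<\omega_2}$ be pairwise disjoint stationary subsets of $S^{\omega_2}_\omega$, let $\vec T$ partition $\omega_1$ into stationary sets, and let $\cS=\{A^*_\zeta\st\zeta<\omega_2\}$, where $A^*_\zeta=\{x\in[H_{\omega_2}]^\omega\st\sup(x\cap\omega_2)\in A_\zeta\}$. Then $\PD$ is subcomplete.
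\end{lem}

\begin{proof}
The density of $\PD$ is at least $\omega_2$. Let $\sigma,\bar a,\bar g,\bar\lambda_0,\dots,\bar\lambda_n$ be given as before, and let $\delta\in T_j$. If $j<\delta$, let $\bar S$ be the $j$-th set listed by $\bar g$, add it to $\bar a$, and let $\sigma(\bar S)=A^*_\zeta$. If $j\ge\delta$, let $\zeta=0$. Lemma \ref{lem:move} gives a $\sigma'$ with the required agreement and suprema such that $\sup\sigma'[\omega_2^{\bN}]\in A_\zeta$. Form the coordinatewise union of $\sigma'[\bar g]$, and append $\sigma'[H_{\omega_2}^{\bN}]$ to the chain. If $j\ge\delta$, also pad the second coordinate to length $j+1$ with copies of $A^*_0$. This is a condition below $\sigma'[\bar g]$.
\end{proof}

\section{An iteration that marks the ordinals}\label{sec:iteration}

Let $\kappa$ be supercompact, with Laver function $\ell:\kappa\to V_\kappa$. After a small preliminary forcing, we may assume $\diamondsuit$. Let $\Gamma$ be either the class of steady or the class of uniformly steady forcing notions.

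Let $I$ be the set of inaccessible $\nu<\kappa$ with $\ell[\nu]\sub V_\nu$, and let $E$ be the club of limit points of $I$ below $\kappa$. Fix $c:\kappa\to H_{\omega_1}$ that is constantly $\emptyset$ outside $E$ and takes each value in $H_{\omega_1}$ on a stationary subset of $S^\kappa_\omega$.

Fix a $\diamondsuit$-sequence in the following form. For every $j<\omega_1$, $R\sub\omega_1^2$ and $u:\omega_1\to H_{\omega_1}$, there are stationarily many $i$ at which the guess is $\langle j,R\cap i^2,u\rest i\rangle$. Let $T_j$ be the set of those $i$ whose guess begins with $j$; we may assume that $\vec T$ partitions $\omega_1$. If the guess at $i$ is $\langle j,R,u\rangle$, where $R$ well-orders $i$ and $\dom(u)=i$, let $m_i$ be the function that maps the $R$-rank of each $x<i$ to $u(x)$. Otherwise, let $m_i=\emptyset$.

\begin{defn}
We call $w$ a \emph{mark} of an ordinal $\eta$ if there is a surjection $s:\omega_1\to\eta$ such that $m_i(\otp(s[i]))=w$ for club many $i<\omega_1$.
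\end{defn}

For any two surjections $s,s':\omega_1\to\eta$, we have $s[i]=s'[i]$ on a club. So an ordinal has at most one mark. Being a mark is $\Sigma_1$ in the parameters $\vec m,\omega_1\in H_{\omega_2}$.

Define an RCS iteration $\seq{\B_\xi}{\xi\le\kappa}$, where $\B_{\xi+1}/G_\xi$ consists of three steps:
\begin{enumerate}[label=(\roman*)]
\item Force with $\R_\xi$. This is the value of $\ell(\xi)$, if $\ell(\xi)$ is a $\B_\xi$-name whose value is in $\Gamma^{V[G_\xi]}$, and the trivial forcing otherwise.
\item Force with $\Col(\omega_1,\nu_\xi)$, where $\nu_\xi=\max\{\omega_1,|\xi|,|\B_\xi|\}$ is computed in $V$.
\item If $\xi>0$, pick a surjection $s_\xi:\omega_1\to\xi$, and force with the closed bounded subsets of $Z_\xi=\{i<\omega_1\st m_i(\otp(s_\xi[i]))=c(\xi)\}$, ordered by end-extension.
\end{enumerate}
By induction, $|\B_\xi|<\nu$ whenever $\xi<\nu\in I$. So $|\B_\xi|<\alpha$ whenever $\xi<\alpha\in E\cup\{\kappa\}$.

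Let $z$ be a tuple listing $\kappa$, $c$, $\vec m$, the iteration, and the sequences of names for the three steps, for the $s_\xi$, and for cardinals verifying that $\R_\xi\in\Gamma$. Fix a regular $\theta$ much larger than the rank of $z$ and the possible values of these cardinals. Fix $N=L_\tau^A\supseteq H_\theta$, with $\tau>\theta$ regular. Club many countable elementary submodels of $N$ have a full transitive collapse; see \cite[\S2.3]{F} or \cite[\S3.1]{S}.

\begin{defn}
A \emph{suitable model} is a countable, transitive, full $\bN\in V$, together with a tuple $\bar z\in\bN$ whose entry $\bar c$ satisfies $\bar c=m_\delta$, where $\delta=\omega_1^{\bN}$.

Let $\bG\in V$ be $\bar\B_{\bar\kappa}$-generic over such an $\bN$, write $\bG_{\bar\xi}=\bG\cap\bar\B_{\bar\xi}$, and let $G_\xi$ be $\B_\xi$-generic over $V$. A \emph{$\xi$-embedding} for $\bG$ is a $\sigma:\bN\prec N$ in $V[G_\xi]$ such that $\sigma(\bar z)=z$, $\sigma(\bar\xi)=\xi$ for some $\bar\xi$, and $\sigma[\bG_{\bar\xi}]\sub G_\xi$.
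\end{defn}

\begin{lem}\label{lem:many}
For every $y\in N$ and $j<\omega_1$, there are a suitable $\bN$ with $\delta\in T_j$ and a $\sigma:\bN\prec N$ in $V$ with $\sigma(\bar z)=z$ and $y\in\ran(\sigma)$.
\end{lem}

\begin{proof}
Take a continuous chain $\seq{X_i}{i<\omega_1}$ of countable elementary submodels of $N$ with full collapses, such that $y,z\in X_0$ and $i\sub X_i$. Let $e$ be a bijection from $\omega_1$ to $\kappa\cap\bigcup_iX_i$. There is a $\delta$ such that $X_\delta\cap\omega_1=\delta$, $e[\delta]=X_\delta\cap\kappa$, and the guess at $\delta$ is $\langle j,{<_{e\rest\delta}},c\circ e\rest\delta\rangle$. The collapse of $X_\delta$ fixes $X_\delta\cap H_{\omega_1}$ pointwise, so it maps $c$ to $m_\delta$.
\end{proof}

Here is the iteration lemma. The tree of conditions in its proof is modeled on the nested antichains of Miyamoto \cite{M}, which were applied to $\infty$-subcomplete forcing in \cite{FSw} and \cite{S}. As usual, the assertion that there is a generic filter with some property means that some condition forces that property.

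\begin{lem}\label{lem:iteration}
Let $\bN$ be suitable, let $\bG\in V$ be $\bar\B_{\bar\kappa}$-generic over $\bN$, and let $\alpha\le\beta\le\kappa$. Let $\sigma\in V[G_\alpha]$ be an $\alpha$-embedding for $\bG$ with $\beta\in\ran(\sigma)$, and let $F\sub\bN$ be finite. Then there are a $\B_\beta$-generic $G_\beta\supseteq G_\alpha$ and a $\beta$-embedding $\sigma'\in V[G_\beta]$ for $\bG$ with $\sigma'\rest F=\sigma\rest F$.
\end{lem}

\begin{proof}
We use induction on $\beta$, and we may assume $\alpha<\beta$ and $\bar z,\bar\alpha,\bar\beta\in F$. First, note that the lemma for $0$ and a given $\xi$ has the following consequence.
\begin{enumerate}
\item[$(*)_\xi$] For every generic $G_\xi$, every $y\in N[G_\xi]$ and every $j<\omega_1$, there is a $\xi$-embedding, for some suitable model with $\delta\in T_j$ and some generic filter over it, whose lift has $y$ in its range.
\end{enumerate}
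Indeed, given $b\in\B_\xi\setminus\{0\}$ and a name $\dot y$, put $b,\dot y,\xi$ into the range of an embedding from Lemma \ref{lem:many}, and choose $\bG\ni\bar b$. The lemma then gives a condition below $b$ forcing the claim. If $y$ is a real, it follows that $y\in\bN[\bG]\sub V$. So we know inductively that for $\xi<\beta$, $\B_\xi$ adds no reals, and hence preserves $\omega_1$ and \CH.

\medskip
\noindent\emph{The successor step: $\beta=\xi+1$.} By the inductive hypothesis, we may assume $\alpha=\xi$. Let $\bar g_1,\bar g_2,\bar g_3$ be the filters that $\bG$ gives for the three steps. The lift of $\sigma$ is a setting for $\R_\xi$, by the choice of $z$ and $\theta$. So there are a generic $g_1\sub\R_\xi$ and a $\sigma':\bN[\bG_{\bar\xi}]\prec N[G_\xi]$ that agrees with this lift on $F\cup\{\bG_{\bar\xi}\}$ and maps $\bar g_1$ into $g_1$.

\emph{Any such $\sigma'$ works for the other two steps as well.} Lift it using $g_1$. The collapse is $\sigma$-closed, so there is a generic $g_2\supseteq\sigma'[\bar g_2]$, and we can lift again. If $\xi>0$, then $s_\xi$ and $Z_\xi$ are now in the range. We have $s_\xi[\delta]=\sigma'[\bar\xi]$, a set of order type $\bar\xi$, and
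\[m_\delta(\bar\xi)=\bar c(\bar\xi)=\sigma'(\bar c(\bar\xi))=c(\xi).\]
So $\delta\in Z_\xi$, and by elementarity, $Z_\xi$ is unbounded. Hence $\bigcup\bar g_3$ is club in $\delta$, and $\bigcup\bar g_3\cup\{\delta\}$ is a condition below $\sigma'[\bar g_3]=\bar g_3$.

\medskip
\noindent\emph{The limit step.} We prepare the construction in two cases.

\noindent\emph{Case 1:} $\cf^V(\beta)\le\nu_\xi$ for some $\xi<\beta$.

By elementarity, there is such a $\xi\ge\alpha$ in $\ran(\sigma)$. Using the inductive hypothesis, we may replace $\alpha$ with $\xi+1$, and so assume that $\cf(\beta)\le\omega_1$ in $W=V[G_\alpha]$. Let $f:\cf^W(\beta)\to\beta$ be increasing and cofinal, with $f(0)=\alpha$, and in the range of the lift of $\sigma$. Add a name for $\bar f$ to $F$. Let $0=i_0<i_1<\cdots$ be cofinal in $\dom(\bar f)$, which is $\omega$ or $\delta$. Put $\bar\gamma_n=\bar f(i_n)$ and $\mu_n=f(i_n)$. For $\eta\ge\alpha$, every $\eta$-embedding extending $\sigma\rest F$ maps $\bar\gamma_n$ to $\mu_n$, as its lift maps $\bar f$ to $f$.

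\noindent\emph{Case 2:} Otherwise.

Then $\beta>\omega_1$ is regular and $|\B_\xi|<\beta$ for all $\xi<\beta$. So in each $V[G_\xi]$ with $\xi<\beta$, the ordinal $\beta$ is regular and greater than $2^\omega$. Let $W=V[G_\alpha]$, let $\bar\alpha=\bar\gamma_0<\bar\gamma_1<\cdots$ be cofinal in $\bar\beta$, and let $\mu_0=\alpha$. The other $\mu_n$ will be chosen below.

\smallskip
In both cases, work in $W$, write $\A_\xi=\B_\xi/G_\alpha$, and enumerate $\bN$ as $\{x_n\st n<\omega\}$. A \emph{node} is a triple $t=\langle b_t,k_t,\eta_t\rangle$ such that $\alpha\le\eta_t<\beta$, $k_t\supseteq\sigma\rest F$ is a finite map with $\eta_t$ in its range, and $b_t\in\A_{\eta_t}\setminus\{0\}$ forces that $k_t$ extends to an $\eta_t$-embedding for $\bG$. We build a tree of nodes with levels $\cT_n$ and root $\langle 1,\sigma\rest F,\alpha\rangle$, such that for each $t\in\cT_n$:
\begin{enumerate}[label=(\alph*)]
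\item $\eta_t\le\mu_n<\beta$, with $\eta_t=\mu_n$ in Case 1;
\item every immediate successor $u$ of $t$ satisfies $b_u\le b_t$, $k_u\supseteq k_t$, $x_n\in\dom(k_u)$, $\eta_u>\mu_n$ and $k_u^{-1}(\eta_u)\ge\bar\gamma_{n+1}$;
\item as $u$ ranges over these successors, $h_{\eta_t}(b_u)$ enumerates a maximal antichain below $b_t$ without repetition.
\end{enumerate}

To find the successors of $t\in\cT_n$, it suffices to show that the conditions $h_{\eta_t}(b_u)$, for nodes $u$ as in (b) (with $\eta_u=\mu_{n+1}$ in Case 1), are dense below $b_t$. Let $0\ne a\le b_t$ be in $\A_{\eta_t}$. Pass to a generic extension by a filter containing $a$, and let $\sigma_1\supseteq k_t$ be an $\eta_t$-embedding there. In Case 1, let $\bar\eta=\bar\gamma_{n+1}$. In Case 2, apply Lemma \ref{lem:move} to the lift of $\sigma_1$, keeping its values on $\dom(k_t)$ and on the generic filter. This lets us assume $\sup\sigma_1[\bar\beta]>\mu_n$, so we can pick $\bar\eta\in[\bar\gamma_{n+1},\bar\beta)$ with $\sigma_1(\bar\eta)>\mu_n$. In either case, let $\eta=\sigma_1(\bar\eta)$ and $k=\sigma_1\rest(\dom(k_t)\cup\{x_n,\bar\eta\})$. By the inductive hypothesis, $k$ extends to an $\eta$-embedding in a further extension. Some $b\le a$ in $\A_\eta$ forces this over $W$. Then $\langle b,k,\eta\rangle$ is a node as wished, and $h_{\eta_t}(b)\le a$.

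In Case 2, the antichains in (c) have size less than $\beta$. By induction, so do the levels, and we can choose $\mu_{n+1}<\beta$ above all $\eta_u$ with $u\in\cT_{n+1}$. This completes the construction.

Let $a_n=\bigvee_{t\in\cT_n}b_t\in\A_{\mu_n}$ and $d_n=h_{\mu_n}(a_{n+1})$. Since $a_{n+1}\le a_n$, we have $0\ne d_n\le a_n$. For $t\in\cT_{n+1}$, we have $\eta_t>\mu_n$, so (c) gives $h_{\mu_n}(\bigvee_ub_u)=h_{\mu_n}(b_t)$, where $u$ ranges over the immediate successors of $t$. Therefore
\[h_{\mu_n}(d_{n+1})=h_{\mu_n}(a_{n+2})=h_{\mu_n}(a_{n+1})=d_n.\]
So $\vec d$ is a thread in $W$, and $\sup_n\mu_n\le\beta$. By Fact \ref{fact:rcs}, $d=\bigwedge_nd_n\neq0$.

Let $G_\beta\supseteq G_\alpha$ be generic, with $d$ in the quotient filter. By (b) and (c), the conditions on any one level are pairwise incompatible. So the generic filter selects exactly one $t_n\in\cT_n$ for each $n$, and these nodes form a branch. Let $\sigma'=\bigcup_nk_{t_n}$. It is defined on all of $\bN$, and it is elementary because each $k_{t_n}$ extends to an elementary embedding. If $\bar\xi<\bar\beta$ and $\bar b\in\bG_{\bar\xi}$, choose $n$ with $\bar\gamma_n\ge\bar\xi$ and $\bar b\in\dom(k_{t_n})$. Since $k_{t_n}$ extends to an $\eta_{t_n}$-embedding, $\sigma'(\bar b)\in G_\beta$. In particular, $\sigma'$ lifts to $\bN[\bG_{\bar\alpha}]\prec N[G_\alpha]$.

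It remains to see that $\sigma'[\bG_{\bar\beta}]\sub G_\beta$. If $\cf^W(\beta)>\omega$, then no $\A_\xi$ with $\xi<\beta$ makes this cofinality countable. So $\bigcup_{\xi<\beta}\A_\xi$ is dense in $\A_\beta$, and the claim follows by elementarity and the genericity of $\bG$. If $\cf^W(\beta)=\omega$, then in the quotient, every member of $\bG_{\bar\beta}$ lies above the meet of a thread along $\bar f$ that belongs to $\bN[\bG_{\bar\alpha}]$ and consists of members of the generic filter. The lift of $\sigma'$ maps this thread to a sequence in $W$ of members of $G_\beta/G_\alpha$. By genericity, its meet is in $G_\beta/G_\alpha$ too.
\end{proof}

\begin{lem}\label{lem:model}
Let $G$ be $\B_\kappa$-generic.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $V[G]$ has the same reals as $V$, and each $T_j$ is stationary in $V[G]$.
\item If $\alpha\in E\cup\{\kappa\}$ is regular in $V$, then $\B_\alpha$ is $\alpha$-c.c., and $\alpha=\omega_2^{V[G_\alpha]}$.
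\item In $V[G]$, $c(\eta)$ is the mark of $\eta$, whenever $0<\eta<\kappa$.
\item $V[G]\models\CH+\FA(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $(*)_\kappa$, since $\delta$ belongs to every club in the range of a lift. In (2), the algebras $\B_\xi$ with $\xi<\alpha$ have size less than $\alpha$, and direct limits are taken at $\alpha$ and at all points of cofinality $\omega_1$. This gives the chain condition, and step (ii) collapses all ordinals below $\alpha$. For (3), the successor step above shows that $Z_\eta$ is unbounded, so step (iii) adds a club subset of $Z_\eta$.

For (4), \CH\ follows from (1). Let $\Q=\dot\Q^G\in\Gamma^{V[G]}$, as verified by $\theta'$, and let $\seq{D_i}{i<\omega_1}$ be dense subsets of $\Q$. Let $\chi$ be much larger than $\theta'$ and the rank of $\dot\Q$. Take $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\chi$, ${}^\chi M\sub M$ and $j(\ell)(\kappa)=\dot\Q$. The image iteration has $\B_\kappa$ as its $\kappa$-th stage. The model $M[G]$ is closed under $\chi$-sequences in $V[G]$, and this remains true after forcing with $\Q$ over both models. So every $\theta'$-setting of $M[G]$ is one in $V[G]$, and the embeddings provided by Definition \ref{def:steady} lie in the corresponding extensions of $M[G]$. Thus $\Q\in\Gamma^{M[G]}$, and the image iteration continues with $\Q$.

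Force over $V[G]$ to extend $G$ to a generic $G^*\sub j(\B_\kappa)$, let $g$ be its $\Q$-part, and lift $j$ to $V[G]\prec M[G^*]$. Then $j[g]\in M[G^*]$ generates a filter meeting every $j(D_i)$. By elementarity, $V[G]$ has a filter meeting every $D_i$.
\end{proof}

\section{Limitations of the subcomplete fragments}\label{sec:limitations}

We keep the notation of Section \ref{sec:iteration}. For $\alpha\in E$, let $\xi(\alpha)=\alpha$ if $\alpha$ is regular in $V$, and $\xi(\alpha)=\cf^V(\alpha)+1$ otherwise. In either case, $\alpha$ is a cardinal greater than $\omega_1$ in $V[G_{\xi(\alpha)}]$. The next lemma transfers steadiness to the whole remainder of the iteration.

\begin{lem}\label{lem:height}
Let $\alpha\in E$ and $\xi=\xi(\alpha)$. Let $\sigma:\bN\prec N$ be a $\xi$-embedding with $\alpha\in\ran(\sigma)$, lifted to $\bN[\bG_{\bar\xi}]$. Let $F\sub\bN[\bG_{\bar\xi}]$ be finite, and let $0\ne\bar b\in\bar\B_{\bar\kappa}/\bG_{\bar\xi}$. Then there are a nonzero $\bar b'\le\bar b$ and an ordinal $\rho$ with the following property.

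Whenever $\bG'\in V$ is an $\bN$-generic extension of $\bG_{\bar\xi}$ containing $\bar b'$, there are a $\B_\kappa$-generic $G'\supseteq G_\xi$ and a $\kappa$-embedding $\sigma'$ for $\bG'$ whose lift agrees with $\sigma$ on $F\cup\{\bar\alpha\}$, such that $\sup\sigma'[\bar\alpha]=\rho$.

If $\Gamma$ is the class of uniformly steady forcing notions, one can take $\bar b'=\bar b$.
\end{lem}

\begin{proof}
We ensure agreement on $F\cup\{\bar\alpha\}$ by preserving names for its members.

\noindent\emph{Case 1:} $\alpha$ is singular in $V$.

Then $\cf(\alpha)\le\omega_1$ in $V[G_\xi]$, and the range of $\sigma$ contains a cofinal map $f$ from this cofinality to $\alpha$. Apply Lemma \ref{lem:iteration}, preserving a name for $\bar f$ as well. Then $\sup\sigma'[\bar\alpha]=\sup f[\dom(\bar f)]=\sup\sigma[\bar\alpha]$, whatever $\bG'$ is. So $\bar b'=\bar b$ works.

\noindent\emph{Case 2:} $\alpha$ is regular in $V$.

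Then $\xi=\alpha=\omega_2^{V[G_\alpha]}$. Choose any $\bN$-generic extension of $\bG_{\bar\alpha}$ containing $\bar b$, and apply the steadiness of $\R_\alpha$ to its $\bar\R_{\bar\alpha}$-part. This gives $\bar q$ and $\rho$. Let $\bar b'=\bar b\wedge\bar q$; in the uniform case, $\bar q$ is not needed. Given $\bG'$, steadiness provides an embedding $\sigma_1$ for step (i) with $\sup\sigma_1[\bar\alpha]=\rho$. By the successor step of Lemma \ref{lem:iteration}, $\sigma_1$ is an $(\alpha+1)$-embedding for $\bG'$, with respect to some $G'_{\alpha+1}$. Now apply Lemma \ref{lem:iteration} to $\alpha+1$ and $\kappa$, preserving the name for $\bar s_{\bar\alpha}$ as well. The resulting $\sigma'$ satisfies $\sigma'[\bar\alpha]=s_\alpha[\delta]=\sigma_1[\bar\alpha]$.
\end{proof}

We can now run a two-generics argument of the kind used to show that subcomplete forcing adds no branches to $\omega_1$-trees (see \cite{FM}).

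\begin{lem}\label{lem:noguess}
In $V[G]$, no bijection $e:\omega_1\to\alpha$ with $\alpha<\kappa$ is guessed by $c$.
\end{lem}

\begin{proof}
Suppose $e$ is guessed on the club $C$. For $i\in C\setminus2$, the value $c(\sup e[i])$ is nonempty, so $\sup e[i]\in E\cap\alpha$. These ordinals converge to $\alpha$, so $\alpha\in E$. Let $\xi=\xi(\alpha)$ and $W=V[G_\xi]$. In $W$, let $b\in\B_\kappa/G_\xi$ force that $\dot e:\omega_1\to\alpha$ is a bijection guessed by $c$ on the club $\dot C$. No nonzero $b'\le b$ decides the whole relation $<_{\dot e}$, since $W$ has no well-order of $\omega_1$ of type $\alpha$.

By $(*)_\xi$, take a lifted $\xi$-embedding $\sigma$ with $\alpha,b,\dot e,\dot C$ in its range. Apply Lemma \ref{lem:height} to $\bar b$ and the set $F$ of their preimages, obtaining $\bar b'$ and $\rho$. By elementarity, two extensions of $\bar b'$ disagree about $<_{\dot{\bar e}}$. So there are $\bN$-generic $\bG^0,\bG^1\in V$, extending $\bG_{\bar\xi}$ and containing $\bar b'$, that interpret $\dot{\bar e}$ as bijections $\bar e^0,\bar e^1:\delta\to\bar\alpha$ with ${<_{\bar e^0}}\ne{<_{\bar e^1}}$.

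For $k<2$, let $\sigma^k:\bN[\bG^k]\prec N[G^k]$ be given by Lemma \ref{lem:height}. The filter $G^k$ contains $b$; let $e^k$ and $C^k$ be its interpretations of $\dot e$ and $\dot C$. They are in $\ran(\sigma^k)$, so $\delta\in C^k$ and $e^k\rest\delta=\sigma^k\circ\bar e^k$. Hence $\sup e^k[\delta]=\rho$, and
\[c(\rho)={<_{e^k\rest\delta}}={<_{\bar e^k}}.\]
But $c(\rho)$ is an element of $V$ that does not depend on $k$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
If there is a supercompact cardinal, then the following hold in a forcing extension:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \CH,
\item the forcing axiom for steady forcing, and hence \iSC-\DSRP,
\item $\neg\BSCFA({\le}\omega_1)$, as witnessed by a subcomplete forcing of size $\omega_2$.
\end{enumerate}
\end{thm}

\noindent\emph{Note:} The principle \iSC-\DSRP\ implies \SC-\DSRP\ and all local versions of both. On the other hand, \SCFA, $\BSCFA({\le}\omega_2)$ and their $\infty$-subcomplete versions all imply $\BSCFA({\le}\omega_1)$. So this model gives every separation requested in \cite[Question 8.2]{CF}.

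\begin{proof}
Let $\Gamma$ be the class of steady forcing notions, and work in $V[G]$. Parts (1) and (2) follow from Lemmas \ref{lem:model} and \ref{lem:steady} and Fact \ref{fact:cf}. For (3), consider the statement
\begin{enumerate}
\item[$(\Phi)$] there are an ordinal $\alpha$, a bijection $e:\omega_1\to\alpha$ and a club $C\sub\omega_1$ such that for all $i\in C$, $\sup e[i]<\alpha$ and $<_{e\rest i}$ is a mark of $\sup e[i]$.
\end{enumerate}
It is $\Sigma_1$ in $\vec m$ and $\omega_1$. By Lemma \ref{lem:model}(3) and the uniqueness of marks, a witness to $\Phi$ in $V[G]$ would be a bijection onto some $\alpha<\omega_2=\kappa$ that is guessed by $c$. So $\Phi$ is false, by Lemma \ref{lem:noguess}.

Since $\B_\kappa$ is $\kappa$-c.c.\ and adds no reals, $c$ satisfies the hypothesis of Lemma \ref{lem:T} in $V[G]$. The subcomplete forcing $\T_c$ adds a bijection from $\omega_1$ onto $\kappa$ that is guessed by $c$. It preserves $\omega_1$, so each $c(\eta)$ with $0<\eta<\kappa$ remains a mark of $\eta$. Thus $\T_c$ forces $\Phi$, and (3) follows from Fact \ref{fact:bagaria}.
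\end{proof}

The other choice of $\Gamma$ shows that the implication from \iSC-\DSRP\ to \iSC-\SRP\ is strict under \CH\ as well, already at $\omega_2$.

\begin{thm}\label{thm:srp}
If there is a supercompact cardinal, then in a forcing extension, \CH\ and \iSC-\SRP\ hold, and \SC-$\DSRP(\omega_2,\omega_2)$ fails.
\end{thm}

\begin{proof}
Let $\Gamma$ be the class of uniformly steady forcing notions. By Lemmas \ref{lem:model} and \ref{lem:steady}, $V[G]$ satisfies \CH\ and \iSC-\SRP. In $V$, split $E\cap S^\kappa_\omega$ into stationary sets $\seq{A_\zeta}{\zeta<\kappa}$. They remain stationary in $V[G]$. Define $\cS$ in $V[G]$ as in Lemma \ref{lem:lift}, and let $\vec T$ be the partition from Section \ref{sec:iteration}. By that lemma, it suffices to refute $\DSRP(\cS,\vec T)$.

Suppose it holds. Take a witness $X$ that is an elementary submodel with respect to $\seq{A^*_\zeta}{\zeta<\omega_2}$, with sequences $\vec Q$ and $\vec S$. Let $\alpha=X\cap\omega_2$, define $e$ by $S_j=A^*_{e(j)}$, and let $f(i)=\sup(Q_i\cap\omega_2)$. Then:
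\begin{enumerate}
\item[$(\dagger)$] $e:\omega_1\to\alpha$ is onto, $f:\omega_1\to\alpha$ is cofinal, $f(i)=\sup f[i]$ for limit $i$, and $f(i)\in A_{e(j)}$ whenever $i\in T_j$.
\end{enumerate}
In particular, $\alpha\in E$. Let $\xi=\xi(\alpha)$, and in $W=V[G_\xi]$, let $b$ force $(\dagger)$ for $\dot e$ and $\dot f$. Since $|\alpha|^W>\omega_1$, there are $j<\omega_1$, distinct $\zeta_0,\zeta_1$ and nonzero $b_0,b_1\le b$ such that $b_k$ forces $\dot e(j)=\zeta_k$.

By $(*)_\xi$, take a lifted $\xi$-embedding with $\delta\in T_j$ and with $\alpha,b,b_0,b_1,\dot f$ in its range. Let $\rho$ be given by the uniform case of Lemma \ref{lem:height}, applied to $\bar b$ and the preimages of these objects. For $k<2$, choose $\bG^k\ni\bar b_k$, and let $\sigma^k$ and $G^k$ be as in that lemma. Then $G^k$ contains $b_k$, and $f^k=\dot f^{G^k}$ is in the range of the lift of $\sigma^k$. Hence
\[\rho=\sup\sigma^k[\bar\alpha]=\sup f^k[\delta]=f^k(\delta)\in A_{\zeta_k}.\]
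This contradicts $A_{\zeta_0}\cap A_{\zeta_1}=\emptyset$.
\end{proof}

\section{A limitation of \SRP\ together with diagonal reflection}\label{sec:exact}

The principle \eDSR\ says that for all stationary sets $S_{\alpha,i}\sub S^{\omega_2}_\omega$ ($\alpha<\omega_2$, $i<\omega_1$), there are a $\rho<\omega_2$ of cofinality $\omega_1$ and an $R\sub\rho$ containing a club in $\rho$, such that each $S_{\alpha,i}$ with $\alpha\in R$ is stationary in $\rho$, and the union of these sets contains a club in $\rho$. It follows from \DSRP\ by \cite[\S6.2]{CF}.

We write $\FA^{++}(\Q)$ for the forcing axiom for $\Q$ in which the filter also has to interpret $\omega_1$ given names for stationary subsets of $\omega_1$ as stationary sets. The axioms $\MM^{++}$ and $\PFA^{++}$ assert this for all stationary set preserving and all proper $\Q$, respectively. The former is consistent relative to a supercompact cardinal, and it implies that the nonstationary ideal on $\omega_1$ is $\omega_2$-saturated \cite{FMS}. The latter implies the diagonal reflection principle for internally approachable sets \cite[Thm.~4.1]{C}, and hence \wDRP. The next proof combines Larson's method for preserving \SRP\ \cite{L} with Beaudoin's method for preserving \PFA\ \cite{Be}.

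\begin{thm}\label{thm:exact}
Assume $\MM^{++}$. Then there is a forcing extension in which \SRP\ and $\PFA^{++}$ hold, but \eDSR\ fails. In particular, $\SRP+\wDRP$ implies neither \eDSR\ nor \DSRP.
\end{thm}

\begin{proof}
Let $\P$ consist of the functions $p:\gamma+1\to\omega_2$, where $\gamma<\omega_2$, such that $p(0)=0$, $p(\xi)<\xi$ for $\xi>0$, and for each $\rho\le\gamma$ of cofinality $\omega_1$, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $p$ is $0$ on a stationary subset of $\rho$;
\item for some $\beta<\rho$, $p$ takes values below $\beta$ on a club in $\rho$.
\end{enumerate}
The order is extension. This forcing is $\sigma$-closed, and conditions can be lengthened by zeros. The player who moves at limit stages survives the descending game of length $\omega_2$, by always putting the value $0$ on top at those stages. So $\P$ adds no $\omega_1$-sequences. It also preserves the saturation of the nonstationary ideal: deciding the members of an antichain of size $\omega_2$ one by one along such a play would produce one in $V$.

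Let $F:\omega_2\to\omega_2$ be the generic function, and put $A_\zeta=\{\xi\in S^{\omega_2}_\omega\st F(\xi)=\zeta\}$. Each $A_\zeta$ is stationary, since on top of a strictly descending $\omega$-sequence of conditions of length greater than $\zeta$, we are free to put the value $\zeta$.

The sets $S_{\alpha,i}=A_{1+\alpha}$ refute \eDSR. Indeed, given $\rho$ and $R$ as in that principle, (a) fails for $F$ at $\rho$. So (b) holds, for some $\beta$, and then $A_{1+\alpha}$ is not stationary in $\rho$ for $\alpha\in R\setminus\beta$.

\medskip
\noindent\emph{Claim:} In $V[F]$, let $\Q\in\SSP$ add a normal cofinal $f:\omega_1\to\omega_2^V$. Suppose that either $\Q$ forces $\{i\st F(f(i))=0\}$ to be stationary, or for some $\beta<\omega_2$, it forces $F(f(i))<\beta$ for all $i$. Then $\FA^{++}(\Q)$ holds in $V[F]$.

\smallskip
Let $p\in\P$ force this situation, deciding which alternative holds and the value of $\beta$. Fix names for $\omega_1$ dense subsets of $\dot\Q$ and for $\omega_1$ stationary sets in the extension by $\dot\Q$. Below $p$, the iteration $\P*\dot\Q$ is in \SSP. By the usual reformulation of $\MM^{++}$ (see \cite[\S2.5]{W}), there are an $M\prec H_\chi$ of size $\omega_1$, containing all countable ordinals and all these objects, and an $M$-generic filter $K\sub M$ for $\P*\dot\Q$ below $p$ that interprets the given names as stationary sets. In the first alternative, we include the name for $\{i\st F(f(i))=0\}$ among them.

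Let $\rho=M\cap\omega_2$, and let $p^*$ be the union of the first coordinates of the members of $K$. Then $\dom(p^*)=\rho$, and $\dot f^K$ is a normal cofinal map from $\omega_1$ to $\rho$ showing that $p^*$ satisfies (a) or (b) at $\rho$. So $q=p^*\cup\{\langle\rho,0\rangle\}$ is a condition below $p$. It forces that the second coordinates of the members of $K$ generate a filter in $\dot\Q$ that meets the given dense sets and interprets each given name as a superset of its interpretation by $K$. These sets remain stationary, so the claim follows by density.

\medskip
Work in $V[F]$. If $\Q$ is proper, then so is $\Q*\Col(\omega_1,\omega_2^V)$. This iteration preserves the stationarity of $A_0$, so it satisfies the first alternative of the claim. This proves $\PFA^{++}$.

For \SRP, let $S\sub[H_\lambda]^\omega$ be projective stationary, that is, $\{X\in S\st X\cap\omega_1\in T\}$ is stationary for every stationary $T\sub\omega_1$. By Feng and Jech \cite{FJ}, this is equivalent to $\P_S\in\SSP$. We may assume that $S$ consists of elementary submodels of $H_\lambda$. For $\beta<\omega_2$, let
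\[S^\beta=\{X\in S\st F(\sup(X\cap\omega_2))<\beta\}.\]
It suffices to find a $\beta$ such that $S^\beta$ is projective stationary. For then $\P_{S^\beta}$ satisfies the second alternative of the claim, with $f(i)=\sup(X_i\cap\omega_2^V)$ for the generic chain $\vec X$, and we get a chain of length $\omega_1$ through $S$.

Let $J_\beta$ consist of those $T\sub\omega_1$ for which $\{X\in S^\beta\st X\cap\omega_1\in T\}$ is nonstationary. It contains the nonstationary sets and is closed under subsets and diagonal unions. By saturation, it has a largest element $U_\beta$, modulo nonstationary sets. The $U_\beta$ decrease with $\beta$, so by saturation again, they are eventually equal to one set $U$, modulo nonstationary sets. Thus $U\in J_\beta$ for all $\beta$.

Suppose $U$ were stationary. Then so is $\{X\in S\st X\cap\omega_1\in U\}$. As $F$ is regressive, each such $X$ contains a $\beta<\omega_2$ with $X\in S^\beta$. Pressing down gives a $\beta$ with $U\notin J_\beta$, a contradiction. So $U$ is nonstationary, and $S^\beta$ is projective stationary for all large $\beta$.
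\end{proof}

\section{Open questions}\label{sec:questions}

The iteration in Section \ref{sec:iteration} destroys stationary subsets of $\omega_1$, so our argument gives only the plain forcing axiom for steady forcing.

\begin{question}
Does $\CH+\iSC\text{-}\DSRP$, together with $\FA^{++}(\Q)$ for all $\sigma$-closed $\Q$, imply $\BSCFA({\le}\omega_1)$?
\end{question}

The supercompact cardinal is used to obtain reflection at all regular cardinals. The local statement should need much less.

\begin{question}
What is the consistency strength of $\CH+\neg\BSCFA({\le}\omega_1)$ together with the restriction of \SC-\DSRP\ to families of subsets of $[H_{\omega_2}]^\omega$?
\end{question}

\end{document}
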